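\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newcommand\rr{\mathbb{R}}
\newcommand\hh{\mathbb{H}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cE{\mathcal{E}}
\newcommand\ep{\varepsilon}
\newcommand\WW{\mathring{W}^2}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Fractional wave equations with layered coefficients]{A sharp condition for weighted mixed norm estimates for fractional wave equations with partially VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

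\begin{abstract}
We study non-divergence form time fractional wave equations of order $\alpha\in(1,2)$ in the whole space and a half space. The leading coefficients are merely measurable in one spatial direction, and they may carry a scalar factor which is merely measurable in all spatial variables. We find the exact condition on their values under which weighted mixed-norm estimates and solvability hold. In terms of the pointwise ratio of the extreme eigenvalues, the threshold is $(1+\sin\frac{\alpha\pi}2)/(1-\sin\frac{\alpha\pi}2)$, and it is attained.
\end{abstract}
\maketitle

\section{Introduction}

We consider the fractional wave equation
\begin{equation}\label{eq}
Lu:=\partial_t^\alpha u-a^{ij}(t,x)D_{ij}u-b^i(t,x)D_iu-c(t,x)u=f\quad\text{in }(0,T)\times\Omega
\end{equation}
with $u(0,\cdot)=\partial_tu(0,\cdot)=0$. Here $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(1,2)$, and $\Omega$ is $\rr^d$ or $\rr^d_+=\{x^1>0\}$. In the latter case $u=0$ on $\partial\Omega$. Our aim is to decide how rough the matrix $a=(a^{ij})$ may be in $x$.

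Equations of this type describe waves in viscoelastic materials \cite{Ma}, and a laminated material leads to coefficients with no regularity across the layers. The operator-theoretic approach to \eqref{eq} is developed in \cite{Pr,Za}. Kim, Kim, and Lim \cite{KKL} proved mixed-norm estimates when $a$ is uniformly continuous in $x$ and piecewise continuous in $t$. Muckenhoupt weights were added in \cite{HKP} for the Laplacian and in \cite{Pa} for uniformly continuous coefficients. Dong and Liu \cite{DL} obtained weighted mixed-norm estimates when $a$ has small mean oscillation in $(t,x)$. To our knowledge this is the weakest spatial regularity in the literature on such estimates for $\alpha\in(1,2)$. It excludes even one jump of moderate size across a hyperplane.

More is known for other orders. Elliptic equations with coefficients measurable in one direction and VMO in the others were introduced by Kim and Krylov \cite{KK}, and the direction was allowed to vary in \cite{Kr}; see also \cite{D12,DK10}. For $\alpha\in(0,1)$, Dong and Kim \cite{DK23} proved weighted mixed-norm estimates for a class containing all uniformly elliptic $a(x^1)$. See also \cite{DK21} and, for spatially nonlocal operators, \cite{DR}. Measurable scalar multiples of time-independent elliptic operators were studied in \cite{DO,MN}.

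In this paper we show that the unrestricted analogue of \cite{DK23} is false for every $\alpha\in(1,2)$ and $d\ge2$, and we find the condition under which it is true. Theorem \ref{main} gives the full conclusion of the main theorem of \cite{DL} when, in each small cylinder, $a$ is close in the mean to a matrix
\[
m(x)\,\sigma(\nu\cdot x),
\]
where the scalar $m$ and the matrix $\sigma$ are merely measurable and any two values of $\sigma$ satisfy the explicit inequality \eqref{comp}. In the whole space, the direction $\nu$ may change from one cylinder to another. The inequality holds for all $\alpha$ if, for instance, $\sigma$ is constant, or $\nu=e_1$ and $\sigma$ is diagonal. By Theorem \ref{sharp}, any two matrices which violate \eqref{comp} produce a coefficient $a(x^1)$ for which the estimate fails for all exponents and weights. Both results rest on Theorem \ref{crit}, a necessary and sufficient condition for arbitrary time-independent coefficients. We do not treat coefficients that are merely measurable in $t$, divergence form equations, or curved boundaries.

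The method of \cite{DL} relies on H\"older continuity of $D^2v$ for solutions of the homogeneous equation, which fails here. We use instead a local parametrix built from the resolvent of the frozen operator, and a level set argument in the spirit of \cite{CP,Sh,AM}. The resolvent is handled by the exponential weights of Davies \cite{Da} and the multiplier theorem of Weis \cite{We}. Since our class of coefficients is not convex, we obtain existence from an estimate for the adjoint equation rather than from the method of continuity. Condition \eqref{comp} enters only in an $L_2$ estimate, where the case of equality needs a separate one-dimensional inequality.

Section \ref{s2} contains the notation and the statements. Time-independent operators are studied in Section \ref{s3}, and the perturbation argument is carried out in Section \ref{s4}. Section \ref{s5} treats layered coefficients. The converse statements are proved in Section \ref{s6}.

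\section{Notation and Main Results}\label{s2}

Throughout, $\alpha\in(1,2)$, $\omega=\pi-\alpha\pi/2\in(0,\pi/2)$, $x=(x^1,x')$, and
\[
Q_r(t,x)=(t-r^{2/\alpha},t)\times(B_r(x)\cap\Omega),\qquad
\Sigma_\theta=\{\lambda\neq0:|\arg\lambda|\le\theta\}.
\]
We write $(g)_E$ for the average of $g$ over $E$, $q'=q/(q-1)$, $\|\cdot\|_q$ for the norm of $L_q=L_q(\Omega)$, and $\WW_q$ for the functions in $W^2_q(\Omega)$ vanishing on $\partial\Omega$. Solutions may be complex-valued.

For $p,q\in(1,\infty)$, the notation $[w]_{p,q}\le K_1$ means that $w=w_1(t)w_2(x)$, where $w_1\in A_p(\rr)$ and $w_2\in A_q(\rr^d)$ have constants at most $K_1$. If $\Omega=\rr^d_+$, we take $w_2$ even in $x^1$. This covers all of $A_q(\rr^d_+)$ by even extension. Let
\[
L_{p,q,w}(S,T)=L_p\big((S,T),w_1dt;L_q(\Omega,w_2dx)\big),\qquad
I^\alpha g(t)=\int_{-\infty}^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}g(s)\,ds,
\]
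where functions on $(S,T)$ are extended by zero for $t<S$. The Banach space $\hh_{p,q,w}(S,T)$ consists of those $u$ that vanish on $(S,T)\times\partial\Omega$, satisfy $u,Du,D^2u\in L_{p,q,w}(S,T)$, and have the form $u=I^\alpha g$ with $g\in L_{p,q,w}(S,T)$. We put $\partial_t^\alpha u=g$. Mollification with a kernel supported in $t>0$, after an odd extension if $\Omega=\rr^d_+$, and a cutoff in $x$ show that this is the solution space of \cite{DL}. We write $\hh_q$ when $p=q$ and $w=1$.

\begin{assumption}\label{ell}
The coefficients are real and measurable on $\rr\times\Omega$, the matrix $a$ is symmetric, and for a fixed $\delta\in(0,1)$,
\[
a^{ij}\xi_i\xi_j\ge\delta|\xi|^2,\qquad |a^{ij}|,|b^i|,|c|\le\delta^{-1}.
\]
\end{assumption}

This assumption is always in force. A \emph{model} is a time-independent matrix $\bar a(x)$ satisfying it. Let $\cF$ be a family of models.

\begin{assumption}[$\cF,\gamma_0$]\label{osc}
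There is $R_0\in(0,1]$ such that for each $(t_0,x_0)\in\rr\times\overline\Omega$ and $r\in(0,R_0]$ one can find $\bar a\in\cF$ with
$(|a-\bar a|)_{Q_r(t_0,x_0)}\le\gamma_0$.
\end{assumption}

The hypothesis of \cite{DL} corresponds to the family of constant models. To describe our family, fix a unit vector $\nu$. For a symmetric positive definite matrix $\sigma$ and $\xi\perp\nu$, set
\[
\beta_\sigma(\xi)=\frac{\sigma\nu\cdot\xi}{\sigma\nu\cdot\nu},\qquad
h_\sigma(\xi)=\Big(\frac{\sigma\xi\cdot\xi}{\sigma\nu\cdot\nu}-\beta_\sigma(\xi)^2\Big)^{1/2}.
\]
Thus $-\beta_\sigma\pm ih_\sigma$ are the roots of $z\mapsto\sigma(\xi+z\nu)\cdot(\xi+z\nu)$, and they do not change when $\sigma$ is multiplied by a positive number. A set $\cK$ of such matrices is \emph{compatible} in the direction $\nu$ if
\begin{equation}\label{comp}
|\beta_{\sigma_1}(\xi)-\beta_{\sigma_2}(\xi)|\le\Big|\tan\frac{\alpha\pi}2\Big|\big(h_{\sigma_1}(\xi)+h_{\sigma_2}(\xi)\big)
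\quad\text{for all }\sigma_1,\sigma_2\in\cK,\ \xi\perp\nu.
\end{equation}
Note that $|\tan(\alpha\pi/2)|=\tan\omega$. Let $\cF_\alpha$ be the family of all models $m(x)\sigma(\nu\cdot x)$, where $\nu$ is a unit vector, $m$ is a positive measurable function, and $\sigma$ is measurable with values in a set compatible in the direction $\nu$. If $\Omega=\rr^d_+$, we require $\nu=e_1$. Every constant model belongs to $\cF_\alpha$.

\begin{theorem}\label{main}
Let $p,q\in(1,\infty)$, $T\in(0,\infty)$, and $[w]_{p,q}\le K_1$. There is $\gamma_0=\gamma_0(d,\delta,\alpha,p,q,K_1)>0$ such that, under Assumption \ref{osc} $(\cF_\alpha,\gamma_0)$, equation \eqref{eq} has a unique solution $u\in\hh_{p,q,w}(0,T)$ for every $f\in L_{p,q,w}(0,T)$. Moreover,
\begin{equation}\label{est}
\|\partial_t^\alpha u\|+\|u\|+\|Du\|+\|D^2u\|\le N\|Lu\|\quad\text{for all }u\in\hh_{p,q,w}(0,T),
\end{equation}
where $\|\cdot\|$ is the norm of $L_{p,q,w}(0,T)$ and $N=N(d,\delta,\alpha,p,q,K_1,R_0,T)$.
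\end{theorem}

\begin{corollary}\label{cor}
Suppose that $(|a-\bar a|)_{Q_r(t_0,x_0)}\le\gamma_0$ for all cylinders with $r\le R_0$, where $\bar a(x^1)$ is the average of $a(t,x^1,x')$ over $t_0-r^{2/\alpha}<t<t_0$, $|x'-x_0'|<r$. If the values of $a$ form a compatible set in the direction $e_1$, then the conclusion of Theorem \ref{main} holds. This is the case if either
\begin{itemize}
\item[(i)] $a^{1j}=0$ for $j\ge2$, or
\item[(ii)] at each point, the ratio of the largest to the smallest eigenvalue of $a$ is at most
\[
K_\alpha:=\frac{1+\sin(\alpha\pi/2)}{1-\sin(\alpha\pi/2)}.
\]
\end{itemize}
\end{corollary}

Condition \eqref{comp} cannot be weakened.

\begin{theorem}\label{sharp}
Let $d\ge2$. In each of the following cases there is a uniformly elliptic $a=a(x^1)$ with the stated property such that, for $L=\partial_t^\alpha-a^{ij}D_{ij}$, estimate \eqref{est} fails for every choice of $T,p,q,w$, and $N$.
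\begin{itemize}
\item[(i)] Given any pair $\{\sigma_1,\sigma_2\}$ that is not compatible in the direction $e_1$, the matrix $a$ takes only the values $\sigma_1$, $\sigma_2$, and $\ep\sigma_1$, for some $\ep>0$.
\item[(ii)] Given any $\alpha$ sufficiently close to $2$, the operator norm of $a-I$ is at most $4(2-\alpha)$ everywhere.
\end{itemize}
\end{theorem}

By the open mapping theorem, unique solvability fails in these examples as well. Thus, for a set $\cK$ invariant under multiplication by positive numbers, the theory holds for all uniformly elliptic $\cK$-valued coefficients $a(x^1)$ \emph{if and only if} $\cK$ is compatible. The matrices $I\pm k(e_1\otimes e_2+e_2\otimes e_1)$ have eigenvalue ratio $(1+k)/(1-k)$ and violate \eqref{comp} exactly when $\sin\omega<k<1$. Hence $K_\alpha$ is optimal. Part (ii) shows that the failure does not require a large contrast. It also shows that the constant $\gamma_0$ of \cite{DL} is necessarily $O(2-\alpha)$ as $\alpha\to2$ when $d\ge2$.

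For a model $\bar a$, write $A=-\bar a^{ij}D_{ij}$. We call $\cF$ \emph{admissible} if the following two conditions hold, with constants independent of $\bar a\in\cF$.
\begin{itemize}
\item[(E)] For each $q\in(1,\infty)$ there are $\Lambda_q,N_q>0$ such that, for real $\mu\ge\Lambda_q$, the operator $\mu+A$ maps $\WW_q$ onto $L_q$ and $\mu\|v\|_q+\|D^2v\|_q\le N_q\|(\mu+A)v\|_q$.
\item[(S)] There are $\Lambda,N>0$ such that $|\lambda|\|v\|_2\le N\|(\lambda+A)v\|_2$ for all $v\in\WW_2$ and $\lambda\in\Sigma_{\alpha\pi/2}$ with $|\lambda|\ge\Lambda$.
\end{itemize}

\begin{theorem}\label{crit}
{\rm(i)} Theorem \ref{main} holds with any admissible family $\cF$ in place of $\cF_\alpha$. The constants then depend also on those in {\rm(E)} and {\rm(S)}.

{\rm(ii)} Conversely, let $\bar a$ be any model. If for each $q\in(1,\infty)$ there is $T>0$ such that $\partial_t^\alpha+A:\hh_q(0,T)\to L_q((0,T)\times\Omega)$ is bijective, then $\{\bar a\}$ is admissible.
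\end{theorem}

\begin{remark}
The example in Theorem \ref{sharp} (i) uses a small $\ep$, so $K_\alpha$ is the optimal bound among those independent of $\delta$. For one prescribed $\delta$ the exact answer is given by (S), but we do not have it in closed form.
\end{remark}

\section{Estimates for Time-Independent Operators}\label{s3}

In this section and the next, $\cF$ is admissible. We write $G_\lambda=(\lambda+A)^{-1}$. Replacing $\bar a(x)$ by $\bar a(rx)$ multiplies the thresholds in (E) and (S) by $r^2$ and leaves the other constants unchanged.

A family of operators on $L_q$ is $\mathcal R$-bounded if
\[
\Big\|\Big(\sum_j|T_jf_j|^2\Big)^{1/2}\Big\|_q\le N\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_q
\]
for all finite choices of its members $T_j$. Let $M_\varrho f=(M|f|^\varrho)^{1/\varrho}$, where $M$ is the Hardy--Littlewood maximal operator and $f$ is extended by zero. By \cite{FS}, $M_\varrho$ satisfies this square function inequality when $1\le\varrho<\min\{q,2\}$.

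\subsection{The resolvent}

\begin{proposition}\label{res}
There is $\theta\in(\alpha\pi/2,\pi)$ with the following property. For each $q\in(1,\infty)$ there are $\Lambda,N$ such that, for $\bar a\in\cF$ and $\lambda\in\Sigma_\theta$ with $|\lambda|\ge\Lambda$, the operator $\lambda+A:\WW_q\to L_q$ is invertible and
\begin{equation}\label{resest}
|\lambda|\|G_\lambda f\|_q+\|D^2G_\lambda f\|_q\le N\|f\|_q.
\end{equation}
The inverses on $L_q$ and $L_2$ agree on $L_q\cap L_2$. For each $\bar a$, these operators $\lambda G_\lambda$ are $\mathcal R$-bounded on $L_q$ with bound $N$.
\end{proposition}

\begin{proof}
\emph{Step 1.} By (S) and by (E) with $\mu=|\lambda|$,
\[
|\lambda|\|v\|_2+\|D^2v\|_2\le N\|(\lambda+A)v\|_2
\]
for large $\lambda\in\Sigma_{\alpha\pi/2}$. This survives a small rotation of $\lambda$, which determines $\theta$. The method of continuity in $\arg\lambda$ gives invertibility for $q=2$.

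\emph{Step 2.} Choose $1<q_0<\dots<q_n$, with $2$ among them, such that $q_0<\min\{q,2\}$, $q_n>d$, and $1/q_{j-1}-1/q_j\le1/d$. Let $\Lambda$ exceed the threshold of Step 1 and those in (E) for $q,q_0,\dots,q_n$. After a dilation, $|\lambda|=1$ and (E) holds for these exponents and all $\mu\ge1$.

For $y\in\Omega$ let $\eta(x)=\exp(-\kappa\sqrt{1+|x-y|^2})$. The operators $\eta^{\pm1}A\eta^{\mp1}$ differ from $A$ by first order operators with coefficients $O(\kappa)$. So, for a small fixed $\kappa>0$, the operators $\eta^{\pm1}(1+A)\eta^{\mp1}:\WW_\varrho\to L_\varrho$ are invertible, uniformly in $y$, for $\varrho\in\{q,q_0,\dots,q_n\}$. The same holds for $\lambda+A$ with $\varrho=2$.

The lower sign shows that for $f\in C_0^\infty$ the solution $G_1f\in\WW_\varrho$ is $\eta$ times an element of $\WW_\varrho$. It therefore also lies in the spaces with smaller exponents, and so $G_1$ does not depend on $\varrho$. The upper sign gives
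\[
\|\eta G_1f\|_{W^2_\varrho}\le N\|\eta f\|_\varrho,\qquad\|\eta G_\lambda f\|_2\le N\|\eta f\|_2.
\]
By the Sobolev embedding, $\|\eta G_1^nf\|_2\le N\|\eta f\|_{q_0}$ and $\|\eta G_1^nf\|_\infty\le N\|\eta f\|_2$. Since $\|\eta f\|_{q_0}\le NM_{q_0}f(y)$, we obtain
\begin{equation}\label{pt}
|G_1^{2n}f|+|G_1^nG_\lambda G_1^nf|\le NM_{q_0}f,\qquad f\in L_{q_0}\cap L_2.
\end{equation}

\emph{Step 3.} By dilation, $|(\mu G_\mu)^{2n}f|\le NM_{q_0}f$ for all $\mu\ge1$. Repeated integration by parts, using $\partial_\mu G_\mu=-G_\mu^2$, gives
\[
G_1=(2n-1)\int_1^\infty(\mu-1)^{2n-2}G_\mu^{2n}\,d\mu.
\]
Hence $|G_1f|\le NM_{q_0}f$. The resolvent identity
\[
G_\lambda=\sum_{j=1}^{2n}(1-\lambda)^{j-1}G_1^j+(1-\lambda)^{2n}G_1^nG_\lambda G_1^n
\]
and \eqref{pt} now yield
\begin{equation}\label{dom}
|\lambda G_\lambda f|\le N\sum_{j=1}^{2n}M_{q_0}^jf,\qquad f\in C_0^\infty.
\end{equation}
Thus $G_\lambda$ extends boundedly to $L_q$. The identity $G_\lambda=G_1(1+(1-\lambda)G_\lambda)$ shows that the extension is a right inverse of $\lambda+A$ satisfying \eqref{resest}. It is also a left inverse, because $G_\lambda(\lambda+A)G_1f=G_1f$ for $f\in C_0^\infty$, and such $G_1f$ are dense in $\WW_q$. Finally, \eqref{dom} is invariant under dilations, so it gives the $\mathcal R$-bound.
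\end{proof}

\subsection{The evolution equation}
Let $J_k=(k,k+1)$ and $\langle k\rangle=1+|k|$ for $k\in\mathbb Z$. We say that a linear operator $\mathcal T$ is of \emph{type $(q,s)$} if, for $f$ supported in $J_l\times\Omega$, the function $\mathcal Tf$ vanishes for $t<l$ and
\[
\|\mathcal Tf\|_{L_s(J_k\times\Omega)}\le N\langle k-l\rangle^{-2}\|f\|_{L_q(J_l\times\Omega)}\quad\text{for all }k.
\]
An operator of type $(q,s)$ followed by one of type $(s,\varrho)$ is of type $(q,\varrho)$, since
\begin{equation}\label{conv}
\sum_j\langle k-j\rangle^{-2}\langle j-l\rangle^{-2}\le N\langle k-l\rangle^{-2}.
\end{equation}

\begin{proposition}\label{evol}
Let $1<q\le s<\infty$ and $1/q-1/s\le1/(8d)$. There is $r_0>0$ such that the following holds, uniformly for the operators $A$ with coefficients $\bar a(rx)$, where $\bar a\in\cF$ and $r\le r_0$. For all $S<T$, the operator $\partial_t^\alpha+1+A$ is a bijection of $\hh_q(S,T)$ onto $L_q((S,T)\times\Omega)$. Its inverse $R$ is a convolution in time with a kernel independent of $q,S,T$. The operator $D^2R$ is of type $(q,q)$, and $R$ and $DR$ are of type $(q,s)$.
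\end{proposition}

\begin{proof}
For $|\arg z|\le\theta/\alpha$ we have $1+z^\alpha\in\Sigma_\theta$ and $|1+z^\alpha|\ge\cos(\theta/2)(1+|z|^\alpha)$. Take $r_0^2\Lambda\le\cos(\theta/2)$, so that Proposition \ref{res} applies to $G(z):=G_{1+z^\alpha}$. Define
\[
E(t)=\frac1{2\pi i}\int_{\mathcal C}e^{zt}G(z)\,dz\quad(t>0),\qquad Rf(t)=\int_0^\infty E(\tau)f(t-\tau)\,d\tau,
\]
where $\mathcal C$ consists of the rays $\arg z=\pm\theta/\alpha$, oriented upwards. Since $\theta/\alpha>\pi/2$ and $\alpha>1$, \eqref{resest} gives
\begin{equation}\label{ker}
\|E(t)\|_{L_q\to L_q}\le N,\qquad\|E(t)\|_{L_q\to W^2_q}\le N\min\{t^{-1},t^{-1-\alpha}\}.
\end{equation}
For the bound $t^{-1-\alpha}$ we used $\int_{\mathcal C}e^{zt}dz=0$ and $G(z)-G(0)=-z^\alpha G(z)G(0)$. By Cauchy's formula, the Laplace transform of $E$ is $G(z)$ for $\re z\ge0$.

Weis's theorem \cite[Theorem 3.4]{We} states that an operator-valued $m\in C^1(\rr\setminus\{0\})$ is a Fourier multiplier on $L_q(\rr;L_q)$ if the operators $m(\tau)$ and $\tau m'(\tau)$ are $\mathcal R$-bounded on $L_q$. For $m(\tau)=(i\tau)^\alpha G(i\tau)$ we have $\tau m'=\alpha(m-m^2)$, so Proposition \ref{res} verifies the hypothesis. The symbol of $(1+A)R$ is $1-m$. By \eqref{resest} with $\lambda=1$,
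\begin{equation}\label{mr}
\|Rf\|_{L_q(\rr;W^2_q)}\le N\|f\|_{L_q(\rr;L_q)}.
\end{equation}

The kernel $E$ commutes with $A$. Comparing Laplace transforms, we find
\begin{equation}\label{volt}
Rg+I^\alpha R(1+A)g=I^\alpha g,\qquad g\in L_q((S,T);\WW_q).
\end{equation}
By density and \eqref{mr}, $Rf=I^\alpha(f-(1+A)Rf)$ for all $f\in L_q((S,T)\times\Omega)$, so $R$ is a right inverse. If $u\in\hh_q$ and $f=(\partial_t^\alpha+1+A)u$, then $I^\alpha Rf=R(u+I^\alpha(1+A)u)=I^\alpha u$ by \eqref{volt}. Hence $Rf=u$.

It remains to check the types. For $k\ge l+2$ they follow from \eqref{ker} and $W^2_q\subset W^1_s$. Let $k\in\{l,l+1\}$. For $D^2R$ use \eqref{mr}. For $R$ and $DR$, the inequality $\|v\|_{W^1_s}\le N\|v\|_{W^2_q}^{3/4}\|v\|_q^{1/4}$ and \eqref{ker} give $\|E(t)\|_{L_q\to W^1_s}\le Nt^{-3/4}$. Young's inequality in $t$ applies because $1/q-1/s<1/4$.
\end{proof}

The same construction with $A$ replaced by $0$ gives a scalar kernel $e$ on $(0,\infty)$ such that
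\begin{equation}\label{scalar}
|e(t)|\le N(1+t)^{-2},\qquad e*(\ell+\partial_t^\alpha\ell)=\ell
\end{equation}
whenever $\ell=I^\alpha g$ with $g$ locally integrable and zero near $-\infty$.

\section{Proof of Theorem \ref{crit} (i)}\label{s4}

Let $X=L_{p,q,w}$ and $\hh=\hh_{p,q,w}$. The dual of $X$ under the unweighted pairing is $X'=L_{p',q',w'}$, where $w'=w_1^{1-p'}w_2^{1-q'}$. Let $\mathcal M$ be the maximal operator over all products of an open interval and an open ball. It is bounded on every $L_{p,q,w}$ with $w_1\in A_p$ and $w_2\in A_q$ \cite[Theorem 5.2]{DK21}. By the self-improvement of Muckenhoupt weights, there is $p_1=p_1(d,p,q,K_1)\in(1,2)$ such that
\[
\cN U:=(\mathcal M|U|^{p_1})^{1/p_1}
\]
is bounded on both $X$ and $X'$. In particular, elements of $X$ and $X'$ are locally in $L_{p_1}$. By duality, functions in $L_{p_1'}$ with bounded support belong to $X$. Fix $p_0\in(1,p_1)$ and $s=2p_1'$.

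As in \cite{DL}, we use the nested dyadic cubes in $[0,\infty)\times\overline\Omega$ with spatial side $2^{-j}$ and time length $2^{-\lfloor2j/\alpha\rfloor}$, $j\in\mathbb Z$.

\begin{lemma}\label{level}
Given $N_0\ge1$, there are $\ep_0,N>0$, depending only on $N_0,d,p,q,K_1$, with the following property. Let $U,f\in X$ vanish outside $(0,\infty)\times\Omega$. Suppose that on every dyadic cube $C$ we have $|U|\le V+W$, where $V,W\ge0$ and
\begin{equation}\label{VW}
(V^s)_C^{1/s}\le N_0\big(\inf_C\cN U+\inf_C\cN f\big),\qquad
(W)_C\le\ep_0\inf_C\cN U+N_0\inf_C\cN f.
\end{equation}
Then $\|U\|_X\le N\|f\|_X$. The same holds with $X'$ in place of $X$.
\end{lemma}

\begin{proof}
Let $K\ge2$, $\ep_0=K^{-s}$, and $\lambda>0$. The set $\{\cN U>\lambda\}$ is open, and it contains no infinite increasing chain of dyadic cubes because $\cN U\in X$. The maximal dyadic cubes $C_j$ in this set therefore cover $\{|U|>\lambda\}$ up to a null set. Put
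\[
E_j=C_j\cap\{|U|>K\lambda,\ \cN f\le K^{-s}\lambda\}.
\]
If $E_j$ is not empty, then $\inf\cN U\le\lambda$ and $\inf\cN f\le K^{-s}\lambda$ on the parent of $C_j$. Applying \eqref{VW} and Chebyshev's inequality on the parent, we get $|E_j|\le NK^{-s}|C_j|$. For $0\le\phi\in X'$, H\"older's inequality gives
\[
\int_{E_j}\phi\le\Big(\frac{|E_j|}{|C_j|}\Big)^{1/p_1'}|C_j|\,(\phi^{p_1})_{C_j}^{1/p_1}\le NK^{-2}\int_{C_j}\cN\phi.
\]
Summing in $j$,
\[
\int_{\{|U|>K\lambda\}}\phi\le NK^{-2}\int_{\{\cN U>\lambda\}}\cN\phi+\int_{\{\cN f>K^{-s}\lambda\}}\phi.
\]
Integration in $\lambda$ yields
\[
\int|U|\phi\le NK^{-1}\int\cN U\,\cN\phi+K^{s+1}\int\phi\,\cN f.
\]
Thus $\|U\|_X\le NK^{-1}\|U\|_X+NK^{s+1}\|f\|_X$, and we take $K$ large. The roles of $X$ and $X'$ can be exchanged.
\end{proof}

Each dyadic cube $C$, with bottom time $t_0$, lies up to a null set in a cylinder $(t_0,t_0+r^{2/\alpha})\times B_r(x_0)$ of comparable measure such that
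\begin{equation}\label{ball}
\text{either } B_{2r}(x_0)\subset\Omega\quad\text{or}\quad x_0\in\partial\Omega.
\end{equation}
Indeed, let $y$ be the spatial center of $C$ and $\rho=2d\,2^{-j}$. Take $(r,x_0)=(\rho,y)$ if $B_{2\rho}(y)\subset\Omega$, and $(r,x_0)=(3\rho,(0,y'))$ otherwise. We call $r$ the radius of $C$. Put $L_0=\partial_t^\alpha-a^{ij}D_{ij}$.

\begin{lemma}\label{local}
Let Assumption \ref{osc} $(\cF,\gamma_0)$ hold with $\gamma_0\le1$, and let $\tau>0$. Suppose that either
\begin{itemize}
\item[(a)] $U=|D^2u|$ and $f=L_0u$, where $u\in\hh(0,\tau)$, or
\item[(b)] $U\in X'(0,\tau)$, $f=0$, and $\int U L_0u=0$ for all $u\in\hh(0,\tau)$.
\end{itemize}
Extend $U$ and $f$ by zero. There are $r_0,N_0>0$, independent of $\gamma_0,R_0,\tau,U$, such that on every cube of radius $r\le\min\{r_0,R_0/2\}$ we have $|U|\le V+W$ and \eqref{VW}, with $N_0\gamma_0^{1/p_0-1/p_1}$ in place of $\ep_0$.
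\end{lemma}

\begin{proof}
\emph{Step 1.} Divide each of the intervals $[1/s,1/p_0]$ and $[1/p_0',1/s']$ into $8d$ equal parts. Choose $r_0$ so that Proposition \ref{evol} applies to the finitely many exponents obtained. After a translation in time and the dilation $(t,x)\mapsto(r^{2/\alpha}t,rx)$, we have $C\subset\overline{J_0}\times B_1(x_0)$ and $|C|\ge1/N$. Let $B=B_2(x_0)\cap\Omega$, and let $\|\cdot\|_{\varrho,k}$ be the norm of $L_\varrho(J_k\times B)$.

Let $\bar a_k$ be the rescaled model which Assumption \ref{osc} assigns to $(k,k+2^{2/\alpha})\times B$. This cylinder contains $(J_k\cup J_{k+1})\times B$. Comparing $\bar a_k$ and $\bar a_{k+1}$ with $a$ on $J_{k+1}\times B$, we get $\|\bar a_k-\bar a_{k+1}\|_{L_1(B)}\le N\gamma_0$. Hence $\bar a:=\bar a_0$ satisfies $\|a-\bar a\|_{1,k}\le N\langle k\rangle\gamma_0$. Also, $\|g\|_{p_1,k}\le N\langle k\rangle^{1/p_1}\inf_C\cN g$ for any $g$. Since $a-\bar a$ is bounded and $\sum_k\langle k\rangle^{-2+1/p_0}<\infty$, H\"older's inequality gives
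\begin{equation}\label{tails}
\begin{split}
\sum_k\langle k\rangle^{-2}\|g\|_{p_0,k}&\le N\inf_C\cN g,\\
\sum_k\langle k\rangle^{-2}\big\||a-\bar a|g\big\|_{p_0,k}&\le N\gamma_0^{1/p_0-1/p_1}\inf_C\cN g.
\end{split}
\end{equation}

Let $A$ and $R$ be the operators associated with $\bar a$, and let $\bar L=\partial_t^\alpha+A$. Put $n=8d+1$. Take $\zeta_1,\dots,\zeta_n\in C_0^\infty(B_2(x_0))$ with $\zeta_1=1$ on $B_1(x_0)$ and $\zeta_{j+1}=1$ near the support of $\zeta_j$. The operators
\[
Z_j^\pm=\zeta_j\pm[A,\zeta_j]
\]
are of first order, with bounded coefficients supported in $\operatorname{supp}\zeta_j$. By Proposition \ref{evol}, a product of at least $8d$ factors $Z_j^\pm R$ is of types $(p_0,s)$ and $(s',p_0')$. Each single factor, as well as $D^2R$, is of type $(\varrho,\varrho)$ for all the chosen exponents.

\emph{Step 2: case} (a). All operators below are causal. We therefore work up to the final time of the rescaled interval, and replace all functions by zero afterwards. We have
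\[
\bar Lu=F:=f+(a^{ij}-\bar a^{ij})D_{ij}u,\qquad|\partial_t^\alpha u|\le|f|+NU.
\]
Let $\Pi$ be the orthogonal projection of $L_2(B)$ onto the affine functions in the first case of \eqref{ball}, and onto the multiples of $x^1$ in the second case. It extends to $L_1(B)$. With $e$ from \eqref{scalar}, set
\[
\ell=\Pi u,\qquad g=e*\partial_t^\alpha\ell,\qquad\tilde u=u-e*\ell=(u-\ell)+g.
\]
Since $e*\ell$ is affine in $x$, we have $D^2\tilde u=D^2u$ and $\bar L\tilde u=F-g$ in $B$. Also, $\tilde u=0$ on $\partial\Omega\cap B_2(x_0)$. The Poincar\'e inequality and \eqref{scalar} give
\begin{equation}\label{poinc}
\begin{split}
\|u-\ell\|_{p_0,k}+\|D(u-\ell)\|_{p_0,k}&\le N\|U\|_{p_0,k},\\
\|g\|_{\infty,k}+\|Dg\|_{\infty,k}&\le N\sum_l\langle k-l\rangle^{-2}\big(\|f\|_{p_0,l}+\|U\|_{p_0,l}\big).
\end{split}
\end{equation}

Now $(\bar L+1)(\zeta_j\tilde u)=\zeta_j(F-g)+Z_j^+\tilde u$, and $Z_j^+\tilde u=Z_j^+(\zeta_{j+1}\tilde u)$ for $j<n$. We apply $R$ and iterate to get
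\[
\zeta_1\tilde u=\mathcal P(F-g)+\mathcal SZ_n^+\tilde u,
\]
where
\[
\mathcal P=\sum_{j=1}^nR(Z_1^+R)\cdots(Z_{j-1}^+R)\zeta_j,\qquad
\mathcal S=R(Z_1^+R)\cdots(Z_{n-1}^+R).
\]
The operator $D^2\mathcal P$ is of types $(p_0,p_0)$ and $(s,s)$, and $D^2\mathcal S$ is of type $(p_0,s)$. Take
\[
W=|D^2\mathcal PF|,\qquad V=|D^2\mathcal Pg|+|D^2\mathcal SZ_n^+\tilde u|.
\]
Then $U\le V+W$ on $C$, and
\begin{align*}
\|W\|_{p_0,0}&\le N\sum_k\langle k\rangle^{-2}\|F\|_{p_0,k},\\
\|V\|_{s,0}&\le N\sum_k\langle k\rangle^{-2}\big(\|g\|_{s,k}+\|\tilde u\|_{p_0,k}+\|D\tilde u\|_{p_0,k}\big).
\end{align*}
The required bounds follow from \eqref{poinc}, \eqref{conv}, and \eqref{tails}.

\emph{Step 3: case} (b). Let $\phi_0$ be smooth with compact support in the interior of $C$. Define
\[
\phi_j=Z_j^-R\phi_{j-1},\qquad u=\sum_{j=1}^n\zeta_jR\phi_{j-1}.
\]
Since $\zeta_j\phi_{j-1}=\phi_{j-1}$, we have $\bar L(\zeta_jR\phi_{j-1})=\phi_{j-1}-\phi_j$. Hence $\bar Lu=\phi_0-\phi_n$. The function $u$ vanishes before the bottom of $C$, has bounded spatial support, and belongs to $\hh_{p_0'}$ with $p_0'>p_1'$. It is therefore a legitimate test function in (b), and
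\[
\int U\phi_0=\int U(a^{ij}-\bar a^{ij})D_{ij}u+\int U\phi_n.
\]
By Step 1, $\|D^2u\|_{p_0',k}\le N\langle k\rangle^{-2}\|\phi_0\|_{L_{p_0'}(C)}$ and $\|\phi_n\|_{p_0',k}\le N\langle k\rangle^{-2}\|\phi_0\|_{L_{s'}(C)}$. In view of \eqref{tails}, the two terms on the right are linear functionals of $\phi_0$ bounded by
\[
N\gamma_0^{1/p_0-1/p_1}\inf_C\cN U\,\|\phi_0\|_{L_{p_0'}(C)}\quad\text{and}\quad N\inf_C\cN U\,\|\phi_0\|_{L_{s'}(C)},
\]
respectively. They are represented by functions in $L_{p_0}(C)$ and $L_s(C)$ whose sum is $U$. We take their absolute values as $W$ and $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit} {\rm(i)}]
We first consider a short interval $(0,\tau)$. Take $N_0\ge1$ from Lemma \ref{local} and $\ep_0$ from Lemma \ref{level}. Choose $\gamma_0$ so that $N_0\gamma_0^{1/p_0-1/p_1}\le\ep_0$. On a cube of radius larger than $r_1=\min\{r_0,R_0/2\}$, take $V=0$ and $W=|U|$. Since $U$ vanishes for $t\notin(0,\tau)$, H\"older's inequality gives
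\[
(W)_C\le N(\tau r_1^{-2/\alpha})^{1/p_1'}\inf_C\cN U\le\ep_0\inf_C\cN U
\]
when $\tau$ is small. Thus Lemma \ref{level} applies in both cases of Lemma \ref{local}.

Case (a) and the equation give $\|\partial_t^\alpha u\|_X+\|D^2u\|_X\le N\|L_0u\|_X$. Moreover, $|u|\le N\tau^\alpha\mathcal M(\partial_t^\alpha u)$, and the weighted interpolation inequality gives $\|Du\|_X^2\le N\|u\|_X\|D^2u\|_X$. Hence
\begin{equation}\label{low}
\|u\|_X+\|Du\|_X\le N\tau^{\alpha/2}\|L_0u\|_X\qquad(\tau\le1).
\end{equation}
So $L_0:\hh(0,\tau)\to X(0,\tau)$ is injective with closed range. By case (b), only the zero functional annihilates the range, so $L_0$ is bijective. By \eqref{low}, the lower order terms are a small perturbation for small $\tau$. All hypotheses are invariant under time translations. We conclude that, for some $\tau_0>0$, the operator $L:\hh(S,S+\tau)\to X(S,S+\tau)$ has a uniformly bounded inverse for all $S$ and all $\tau\le\tau_0$.

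Now let $T$ be arbitrary. The operator $L_\Delta=\partial_t^\alpha-\Delta$ is an isomorphism of $\hh$ onto $X$ on every finite interval, with bounds depending only on $d,\alpha,p,q,K_1$ and the length of the interval \cite{HKP,DL}. By uniqueness, its inverse is causal. Divide $(0,T)$ into intervals $I_j$ of length at most $\tau_0$. With respect to $X(0,T)=\bigoplus_jX(I_j)$, the bounded operator $LL_\Delta^{-1}$ is lower triangular. Its $j$th diagonal block is $LL_\Delta^{-1}$ computed on $I_j$ with zero initial data, which we have just shown to be invertible. Hence $LL_\Delta^{-1}$, and with it $L$, is invertible on $(0,T)$ with the asserted bound.
\end{proof}

\begin{remark}
The diagonal block on $I_j$ involves only the coefficients on $I_j$. So it is enough that $(0,T)$ splits into finitely many intervals, on each of which $a$ agrees with a matrix satisfying Assumption \ref{osc}. Then $N$ depends also on their number. This allows the jumps in time considered in \cite{KKL}.
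\end{remark}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{s5}

By Theorem \ref{crit} (i), Theorem \ref{main} is a consequence of the next proposition.

\begin{proposition}
The family $\cF_\alpha$ is admissible, with thresholds equal to $1$ and constants depending only on $d,\delta,\alpha$, and, in {\rm(E)}, on $q$.
\end{proposition}

\begin{proof}
After a rotation, $\nu=e_1$. Absorbing $\sigma^{11}$ into $m$, we have $A=mA_0$, where $A_0=-\sigma^{ij}(x^1)D_{ij}$ and $\sigma^{11}=1$. The functions $m$, $1/m$ and the ellipticity of $\sigma$ are controlled by $d$ and $\delta$.

\emph{Step 1: condition} (E). This step does not use \eqref{comp}. The half space reduces to the whole space by extending $v$ and $\sigma^{1j}$, $j\ge2$, oddly and the other coefficients evenly. So let $\Omega=\rr^d$. As in \cite{D12}, we write the operator in divergence form:
\[
-A_0v=D_1D_1v+\sum_{j\ge2}D_j(2\sigma^{1j}D_1v)+\sum_{j,k\ge2}D_j(\sigma^{jk}D_kv).
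\]
We use the following result \cite[Theorem 2.2]{DK10}. For a uniformly elliptic divergence form operator $A_0$ whose coefficients are bounded measurable functions of $x^1$, not necessarily symmetric, and for $\mu>0$ and $f,g\in L_q$, the equation $(\mu+A_0)v=f+\operatorname{div}g$ has a unique solution in $W^1_q$, and
\[
\mu\|v\|_q+\sqrt\mu\|Dv\|_q\le N\|f\|_q+N\sqrt\mu\|g\|_q.
\]
Take $g=0$ and apply this estimate also to difference quotients in $x'$. We get $\|DD_{x'}v\|_q\le N\|f\|_q$, and the equation then bounds $D_{11}v$. Thus (E) holds for $A_0$ and all $\mu>0$.

For real $v\in C_0^\infty$, test $(\mu+A_0)v$ against $(v^2+\ep)^{q/2-1}v$ and let $\ep\to0$. This gives $\mu\|v\|_q\le\|(\mu+A_0)v\|_q$. By density, $\|(\mu+A_0)^{-1}\|\le1/\mu$ on real $L_q$. With $K=\sup(1/m)$, write
\[
m^{-1}(\mu+A)=(\mu K+A_0)-\mu(K-1/m).
\]
Since $0\le K-1/m\le(1-\delta^2)K$, a Neumann series proves (E) for $A$.

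\emph{Step 2: the quadratic form.} To prove (S), we may assume by dilation and conjugation that $|\lambda|=1$ and $0\le\arg\lambda\le\pi-\omega$. Let $f=(\lambda+A)v$ and $Z=\int\bar vA_0v$. Then
\begin{equation}\label{form}
\lambda\int\frac{|v|^2}m+Z=\int\frac{f\bar v}m.
\end{equation}
Let $y=y(x^1,\xi)$ be the unitary Fourier transform of $v$ in $x'$. Write $\beta=\beta_{\sigma(x^1)}(\xi)$ and $h=h_{\sigma(x^1)}(\xi)$, so that $|\beta|\le N|\xi|$ and $|\xi|/N\le h\le N|\xi|$. With primes denoting derivatives in $x^1$, the transform of $A_0v$ is
\begin{equation}\label{ode}
-y''-2i\beta y'+(\beta^2+h^2)y.
\end{equation}
Put
\[
P=\re(y'\bar y)=\tfrac12(|y|^2)',\qquad Y=|y'+i\beta y|^2+h^2|y|^2.
\]
Integration by parts gives $Z=\iint(Y-2i\beta P)\,dx^1d\xi$, and $\int P\,dx^1=0$. Since $|P|\le|y'+i\beta y||y|$,
\begin{equation}\label{square}
Y-2h|P|\ge\big(|y'+i\beta y|-h|y|\big)^2\ge0.
\end{equation}
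Set $\cE(\xi)=\int(Y-2h|P|)\,dx^1$ and $\cE=\int\cE(\xi)\,d\xi$.

For fixed $\xi$, condition \eqref{comp} says that any two of the intervals $[\beta-h\tan\omega,\beta+h\tan\omega]$ intersect. So they all contain a common point $\beta_0(\xi)$, and
\[
\Big|\int\beta P\,dx^1\Big|=\Big|\int(\beta-\beta_0)P\,dx^1\Big|\le\tan\omega\int h|P|\,dx^1.
\]
Therefore $\im(e^{i\omega}Z)\ge\cE\sin\omega$. Since $\im(e^{i\omega}\lambda)\ge0$, \eqref{form} implies
\begin{equation}\label{defect}
\cE\le N\|f\|_2\|v\|_2.
\end{equation}

\emph{Step 3: a one-dimensional inequality.} The integrand of $\cE$ is only semidefinite, so \eqref{defect} does not control $Dv$ directly. With $\|\cdot\|$ denoting the $L_2$ norm in $x^1$, we claim that for $\xi\ne0$,
\begin{equation}\label{key}
|\xi|^2\|y\|^2\le N\cE(\xi)+N|\xi|^{-1}\cE(\xi)^{1/2}\|y''\|.
\end{equation}
Choose $\kappa=|\xi|/N$ with $\kappa\le h/4$, and let $\mathcal G=\{x^1:|P|\le\kappa|y|^2\}$. On $\mathcal G$ we have $Y-2h|P|\ge h^2|y|^2/2$, so
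\begin{equation}\label{good}
|\xi|^2\int_{\mathcal G}|y|^2\le N\cE(\xi).
\end{equation}
Consider the truncation
\[
\Phi=\max\big\{-\kappa|y|^2,\min\{P,\kappa|y|^2\}\big\}.
\]
It belongs to $W^1_1$, and it vanishes at $x^1=0$ in the half space case. Hence $\int\Phi'=0$. Almost everywhere outside $\mathcal G$ we have $\Phi'=2\kappa|P|\ge2\kappa^2|y|^2$. Almost everywhere on $\mathcal G$ we have $\Phi'=P'\ge-|y''||y|$. Thus
\[
2\kappa^2\int_{\mathcal G^c}|y|^2\le\|y''\|\Big(\int_{\mathcal G}|y|^2\Big)^{1/2},
\]
and \eqref{key} follows from \eqref{good}.

\emph{Step 4: condition} (S). By \eqref{square}, $\|y'\|^2\le N\cE(\xi)+N|\xi|^2\|y\|^2$. We integrate in $\xi$ and use \eqref{key} where $|\xi|\ge\ep$. This gives
\[
\|Dv\|_2^2\le N\cE+N\ep^{-1}\cE^{1/2}\|D^2v\|_2+N\ep^2\|v\|_2^2.
\]
(If $d=1$, then simply $\cE=\|Dv\|_2^2$.) By \eqref{form}, $\|v\|_2^2\le N\|Dv\|_2^2+N\|f\|_2\|v\|_2$. By (E), $\|D^2v\|_2\le N(\|f\|_2+\|v\|_2)$. Fixing a small $\ep$ and using \eqref{defect}, we obtain
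\[
\|v\|_2^2\le N\|f\|_2\|v\|_2+N(\|f\|_2\|v\|_2)^{1/2}(\|f\|_2+\|v\|_2).
\]
Young's inequality now yields $\|v\|_2\le N\|f\|_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As in Step 2 above, there is a function $\beta_0(\xi)$ such that every value $\sigma$ of $a$ satisfies $|\beta_\sigma-\beta_0|\le h_\sigma\tan\omega$. Equivalently,
\[
|\sigma e_1\cdot\xi-\beta_0(\xi)\sigma^{11}|\le\tan\omega\,\big(\sigma^{11}\,\sigma\xi\cdot\xi-(\sigma e_1\cdot\xi)^2\big)^{1/2},\qquad\xi\perp e_1.
\]
The right-hand side is concave in $\sigma$, being a multiple of the square root of a $2\times2$ determinant. The left-hand side is convex. So the inequality passes to averages, $\bar a\in\cF_\alpha$, and Theorem \ref{main} applies.

In case (i), $\beta_\sigma=0$. In case (ii), let $|\xi|=1$ and let $\mu_1\le\mu_2\le K_\alpha\mu_1$ be the eigenvalues of the form $\sigma$ on the plane spanned by $e_1$ and $\xi$. Then
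\[
\frac{|\beta_\sigma|}{h_\sigma}=\frac{|\sigma e_1\cdot\xi|}{\sqrt{\mu_1\mu_2}}\le\frac{\mu_2-\mu_1}{2\sqrt{\mu_1\mu_2}}\le\frac{K_\alpha-1}{2\sqrt{K_\alpha}}=\tan\omega,
\]
which implies \eqref{comp}.
\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{crit} (ii)}\label{s6}

\subsection{Necessity of the resolvent estimate}

\begin{lemma}\label{nec}
Let $\bar a$ be a model, and suppose that \eqref{est} holds for $L=\partial_t^\alpha+A$ and some $T,p,q,w$. Let $\|\cdot\|$ be the norm of $L_q(\Omega,w_2dx)$. Then there is $N$ such that, for all sufficiently large $\lambda\in\Sigma_{\alpha\pi/2}$,
\begin{equation}\label{necest}
|\lambda|\|v\|+\|D^2v\|\le N\|(\lambda+A)v\|
\end{equation}
whenever $v,Dv,D^2v\in L_q(\Omega,w_2dx)$ and $v=0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\re z\ge|z|^{1/2}\ge1$ and $\varphi_z=I^\alpha(z^\alpha e^{zt}1_{t>0})$. On $(0,T)$,
\[
|\varphi_z(t)-e^{zt}|\le\frac{|z|^\alpha}{\Gamma(\alpha)}\int_{-\infty}^0(t-s)^{\alpha-1}e^s\,ds\le N|z|^\alpha.
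\]
Let $E_z$ be the norm of $e^{zt}$ in $L_p((0,T),w_1dt)$. Applying \eqref{est} to $u=\varphi_z(t)v(x)$, we get
\[
E_z\big(|z|^\alpha\|v\|+\|D^2v\|\big)\le NE_z\|(z^\alpha+A)v\|+N|z|^\alpha\|D^2v\|.
\]
Since $E_z\ge N^{-1}\exp(T|z|^{1/2}/2)$, the last term is absorbed for large $|z|$. This proves \eqref{necest} for $\lambda=z^\alpha$. A general large $\lambda\in\Sigma_{\alpha\pi/2}$ equals $z_0^\alpha$ with $\re z_0\ge0$. Take $z=z_0+2|z_0|^{1/2}$, and note that $|z^\alpha-\lambda|=o(|\lambda|)$ as $|\lambda|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit} {\rm(ii)}]
The open mapping theorem gives \eqref{est} with $p=q$ and $w=1$. Lemma \ref{nec} then gives (S) and the estimate in (E). In particular, $\mu+A$ has closed range for large $\mu$.

Given $f\in L_q$, solve $\partial_t^\alpha u+Au=f(x)$ on $(0,T)$. Extend $u$ to $t>T$ as $I^\alpha(1_{(0,T)}\partial_t^\alpha u)$, so that $\|u(t)\|_q\le Nt^{\alpha-1}\|f\|_q$. For $z>0$, the function $v=z\int_0^Te^{-zt}u\,dt\in\WW_q$ satisfies
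\[
(z^\alpha+A)v=(1-e^{-zT})f-z^{1+\alpha}\int_T^\infty e^{-zt}u\,dt.
\]
Hence $\|(z^\alpha+A)v-f\|_q\le\frac12\|f\|_q$ for all large $z$, uniformly in $f$. By the Riesz lemma, the range is all of $L_q$.
\end{proof}

\subsection{Counterexamples}

\begin{lemma}\label{patch}
Let $\hat a(x^1)$ be a model on $\rr^d$, with operator $\hat A$. Suppose that $(\lambda+\hat A)v_0=0$, where $\lambda\in\Sigma_{\alpha\pi/2}$, $v_0=\varphi(x^1)e^{i\xi\cdot x'}$, $\xi\in\rr^{d-1}$, and $0\ne\varphi\in W^2_\infty(\rr)$. Then there is $a=a(x^1)$, taking only values of $\hat a$, for which \eqref{est} with $b^i=c=0$ fails for all $T,p,q,w,N$.
\end{lemma}

\begin{proof}
On the disjoint intervals $|x^1-2^{-n}|<2^{-n-2}$, $n\ge1$, put
\[
a(x^1)=\hat a(4^n(x^1-2^{-n})),
\]
and put $a=\hat a(0)$ elsewhere. Suppose that \eqref{est} holds. Apply Lemma \ref{nec} with the parameter $16^n\lambda$, and substitute $x=2^{-n}e_1+4^{-n}y$. For large $n$ and $v$ supported in $\{|y^1|<2^{n-2}\}$, we obtain
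\begin{equation}\label{resc}
\|v\|+\|Dv\|\le N\|(\lambda+\hat A)v\|.
\end{equation}
Here the norms are those of $L_q(\rr^d,w^{(n)}dy)$ with $w^{(n)}(y)=w_2(x)$. These weights have the same $A_q$ constant as $w_2$, and $N$ is independent of $n$.

Let $\chi\in C_0^\infty(-1/4,1/4)$ equal $1$ on $[-1/8,1/8]$. For $\kappa\in(0,1)$, take
\[
v=e^{-\kappa\sqrt{1+|y|^2}}\chi(2^{-n}y^1)v_0(y).
\]
Then $|(\lambda+\hat A)v|\le N\kappa(|v|+|Dv|)+Ne^{-\kappa|y|}1_{|y|\ge2^{n-3}}$. Fix $\kappa$ so small that the first term is absorbed in \eqref{resc}. Since $w^{(n)}(B_\rho)\le N\rho^{dq}w^{(n)}(B_1)$ for $\rho\ge1$, it follows that $\|v\|^q=o(1)\,w^{(n)}(B_1)$ as $n\to\infty$. On the other hand, $|v|$ is bounded below on a fixed ball for large $n$. So $\|v\|^q\ge w^{(n)}(B_1)/N$ by the doubling property, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In each case we construct $\hat a$ as in Lemma \ref{patch}.

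(i) Choose $\xi$ for which \eqref{comp} fails. Write $\beta_j=\beta_{\sigma_j}(\xi)$, $h_j=h_{\sigma_j}(\xi)$, and $m_j=\sigma_j^{11}$. For a small $\tau>0$, let
\[
\hat a=\sigma_2\ \text{ for }x^1\le0,\qquad\hat a=\tau^2\sigma_1/m_1\ \text{ for }0<x^1<\tau,\qquad\hat a=\sigma_1\ \text{ for }x^1\ge\tau.
\]
We look for $\lambda=\tau\mu$. By \eqref{ode}, the solutions that decay at $+\infty$ and at $-\infty$ are multiples of $e^{k_1x^1}$ and $e^{k_2x^1}$ in the respective outer regions, where
\[
k_1=-i\beta_1-\sqrt{h_1^2+\tau\mu/m_1},\qquad k_2=-i\beta_2+\sqrt{h_2^2+\tau\mu/m_2}.
\]
In the middle layer, $\varphi''=-2i\beta_1\varphi'+(\beta_1^2+h_1^2+\mu/\tau)\varphi$. So the vector $(\varphi,\varphi')^\top$ is carried from $0$ to $\tau$ by the matrix
\[
\mathcal T(\tau,\mu)=\exp\begin{pmatrix}0&\tau\\ \mu+\tau(\beta_1^2+h_1^2)&-2i\tau\beta_1\end{pmatrix}.
\]
A nonzero solution $\varphi\in W^2_\infty$ exists if
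\[
\Psi(\tau,\mu):=(-k_1,\,1)\,\mathcal T(\tau,\mu)\,(1,\,k_2)^\top=0.
\]
The function $\Psi$ is analytic for bounded $\mu$ and small $\tau$, and
\[
\Psi(0,\mu)=\mu+(h_1+h_2)+i(\beta_1-\beta_2).
\]
The zero $\mu_0$ of $\Psi(0,\cdot)$ is simple. Since \eqref{comp} fails,
\[
|\arg\mu_0|=\pi-\arctan\frac{|\beta_1-\beta_2|}{h_1+h_2}<\pi-\omega=\frac{\alpha\pi}2.
\]
By the implicit function theorem, $\Psi(\tau,\cdot)$ has a zero $\mu\in\Sigma_{\alpha\pi/2}$ for all small $\tau>0$.

(ii) Let $\hat a=I+\ep\sin(2x^1)(e_1\otimes e_2+e_2\otimes e_1)$, and take the frequency $\xi$ corresponding to $e^{ix^2}$. Then \eqref{ode} becomes
\[
-y''-2i\ep\sin(2x^1)y'+y,
\]
which we regard as an operator on $2\pi$-periodic functions. For $\ep=0$ it is self-adjoint and has the double eigenvalue $2$, with eigenfunctions $e^{\pm ix^1}$. The compression of $-2i\sin(2x^1)\partial_{x^1}$ to this eigenspace sends $e^{\pm ix^1}$ to $ie^{\mp ix^1}$, so its eigenvalues are $\pm i$. By first order perturbation theory \cite[Chapters II and VII]{Ka}, the perturbed operator has an eigenvalue $-\lambda=2+i\ep+o(\ep)$ with a smooth periodic eigenfunction. Thus $|\arg\lambda|=\pi-\ep/2+o(\ep)$. For $\ep=4(2-\alpha)$ and $\alpha$ close to $2$, this is smaller than $\pi-\frac\pi2(2-\alpha)=\alpha\pi/2$.
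\end{proof}

\end{document}
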